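\documentclass[reqno]{amsart}

\usepackage{a4wide}
\usepackage{mathrsfs}
\usepackage{mathtools}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}
\usepackage[colorlinks,citecolor=green,linkcolor=red]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sfd}{{\sf d}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\X}{{\rm X}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\LIP}{{\rm LIP}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\lip}{{\rm lip}}
\newcommand{\spt}{{\rm spt}}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\Leb}{\mathcal L}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nablaAM}{\nabla_{\!\scriptscriptstyle\rm AM}}
\newcommand{\ppi}{{\boldsymbol\pi}}
\newcommand{\eeta}{{\boldsymbol\eta}}
\newcommand{\fr}{\penalty-20\null\hfill\(\blacksquare\)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
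\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A characterisation of universally infinitesimally Hilbertian metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\keywords{Sobolev space, infinitesimal Hilbertianity, Borel Riemannian metric, RCD space, Wasserstein space}
\subjclass[2020]{53C23, 46E36, 49Q22, 28A05}
\begin{abstract}
We prove that the Sobolev space over a complete, separable metric space is Hilbert
for every reference measure if and only if each compact subset carries a Borel
Riemannian metric that computes the speed of all its curves. On locally compact
spaces the metric can be defined globally, and we show by an example that in
general it cannot. We also prove that the property does not depend on the Sobolev
exponent and can be tested on pairs of distance functions. As applications, we
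establish it for all \(\RCD(K,\infty)\) spaces and we show that it passes to products
and to Wasserstein spaces. This settles two problems left open by
N\'u\~nez-Zimbr\'on, Pasqualetto and Soultanis.
\end{abstract}
\maketitle

\section*{Introduction}
Following N.\ Gigli \cite{Gigli15}, a metric measure space \((\X,\sfd,\mu)\) is called
\emph{infinitesimally Hilbertian} when \(W^{1,2}(\X,\sfd,\mu)\) is a Hilbert space.
If this happens for every choice of \(\mu\), then the metric space \((\X,\sfd)\) is called
\emph{universally infinitesimally Hilbertian}, or UIH for short. The first example was the
Euclidean space \cite{GP21}, for which S.\ Di Marino, D.\ Lu\v{c}i\'c and E.\ Pasqualetto
\cite{DLP20} found a short argument based on the decomposability bundle of \cite{AM16}.
The list now includes Riemannian and sub-Riemannian manifolds \cite{LP20,LLP23},
Hilbert spaces \cite{Savare22}, locally \({\sf CAT}(\kappa)\) spaces \cite{DGPS21},
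and Wasserstein and Hellinger--Kantorovich spaces over Riemannian manifolds \cite{FSS23,DS25}.

To our knowledge, the most general results are the following two.
J.\ N\'u\~nez-Zimbr\'on, E.\ Pasqualetto and E.\ Soultanis \cite{NPS25} gave a sufficient
condition, namely the splitting of tangents, which covers Alexandrov spaces and
\(\RCD(K,N)\) spaces with \(N<\infty\). They left open the case of \(\RCD(K,\infty)\) spaces,
where splitting fails, and that of Wasserstein spaces over general compact Alexandrov spaces.
A.\ Lytchak and E.\ Soultanis \cite{LS26} proved that a metric surface is UIH exactly
when it has the Lytchak--Wenger property (ET); this equivalence does not extend to,
say, the sub-Finsler Heisenberg group.
\medskip

The purpose of this paper is to determine all UIH spaces. Our main result
(Theorem \ref{thm:main}) says that, for any complete and separable metric space,
\begin{equation}\tag{\(\star\)}\label{eq:star}
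(\X,\sfd)\text{ is UIH}\quad\Longleftrightarrow\quad
\text{each compact subset of }\X\text{ has a Borel Riemannian metric.}
\end{equation}
The right-hand side involves neither a reference measure nor Sobolev functions.
It amounts to a first variation formula on each compact set \(K\): there are a dense
sequence \((y_i)_i\subseteq K\) and Borel maps \(u_i\) from \(K\) to the unit ball of \(\ell^2\) such that,
for \emph{every} absolutely continuous curve \(\gamma\) in \(K\) and a.e.\ \(t\),
some vector \(w\in\ell^2\) satisfies
\[
|w|=|\dot\gamma_t|,\qquad\frac{\d}{\d t}\,\sfd(\gamma_t,y_i)=\langle u_i(\gamma_t),w\rangle
\quad\text{ for all }i.
\]
In the setting of \cite{DLP20} the statement becomes: a distance on a closed subset of \(\R^n\)
that is bi-Lipschitz equivalent to the Euclidean one is UIH if and only if the speed of all curves
is given by a Borel field of scalar products (Corollary \ref{cor:Rn}). The argument has three steps:
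\begin{itemize}
\item[\(\rm a)\)] By the superposition principle of \cite{ST17}, the derivation induced by a test
plan has integral curves. Thus a Hilbertian formula for the speed of curves is inherited
by derivations, and then by minimal weak upper gradients. See Theorem \ref{thm:criterion}.
\item[\(\rm b)\)] Conversely, if \(\X\) is UIH, then any probability measure on curves
yields a tensor that computes the speed of almost all of those curves.
\item[\(\rm c)\)] The conditions imposed on the tensor are convex. A minimax argument
then replaces the many tensors of b) by a single one that works for every curve. See Lemma \ref{lem:minimax}.
\end{itemize}
The use of derivations and distance functions in a) goes back to \cite{DGPS21,NPS25}; distance functions
are also central in the density criterion of \cite{FSS23}. Step c) is modelled on Rainwater's lemma
\cite{Rainwater69}, which was applied to families of curves in \cite{Bate15}, and on the separation of
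orthogonal convex sets of measures \cite{Talagrand81}. Its outcome is akin to the weak tangent fields of \cite{ACP05}.
\medskip

Theorem \ref{thm:main} also shows that being UIH is independent of the Sobolev exponent and is equivalent
to an inequality involving only two distance functions. From this we deduce that
\[
\RCD(K,\infty)\text{ spaces are UIH},\qquad\quad
\big(\mathscr P_2(\X),W_2\big)\text{ is UIH}\;\Longleftrightarrow\;(\X,\sfd)\text{ is UIH},
\]
which solves both problems of \cite{NPS25} mentioned above (Theorems \ref{thm:RCD} and \ref{thm:Wass}).
Finally, if \(\X\) is locally compact, then the metric in \eqref{eq:star} can be defined on the whole of \(\X\).
In Theorem \ref{thm:counter} we prove that this fails in general, so the compact sets cannot be removed from \eqref{eq:star}.

\section{Preliminaries}
\subsection{Sobolev calculus}
Throughout, \((\X,\sfd)\) is a complete, separable metric space and a \emph{reference measure} is a
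Borel measure \(\mu\geq 0\) on \(\X\) that is finite on bounded sets. We write \(\LIP(\X)\) for the Lipschitz
functions, \(\LIP_b(\X)\) for the bounded ones, \(\lip(f)\) for the local Lipschitz constant of \(f\), and
\(\lip_a(f)(x)\coloneqq\inf_{r>0}\Lip(f|_{B_r(x)})\). We set \(\sfd_y\coloneqq\sfd(\cdot,y)\).

Unless otherwise stated, a \emph{curve} is an absolutely continuous map \(\gamma\colon[0,1]\to\X\), and
\(|\dot\gamma_t|\) is its metric speed. If \((f_k)_k\) are \(1\)-Lipschitz functions such that
\(\sfd(x,y)=\sup_k|f_k(x)-f_k(y)|\) for all \(x,y\) in a closed set \(\Y\), then every curve satisfies
\begin{equation}\label{eq:speed}
|\dot\gamma_t|=\sup_k\big|(f_k\circ\gamma)'_t\big|\quad\text{ for a.e.\ }t\in\gamma^{-1}(\Y).
\end{equation}
Indeed, \(\geq\) is clear, while \(\leq\) follows by differentiating
\(\sfd(\gamma_t,\gamma_s)\leq\int_t^s\sup_k|(f_k\circ\gamma)'|\) along \(\gamma^{-1}(\Y)\).
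This applies to the distance functions from a dense sequence in \(\Y\).

Let \(\e(\gamma,t)=\e_t(\gamma)\coloneqq\gamma_t\). For a measure \(\ppi\) on \(C([0,1],\X)\) we put
\(\hat\ppi\coloneqq\ppi\otimes\Leb^1|_{[0,1]}\). Fix \(p\in(1,\infty)\), with conjugate exponent \(q\).
A \emph{test plan} is a finite Borel measure \(\ppi\), concentrated on curves, with
\(\int|\dot\gamma_t|^q\,\d\hat\ppi<\infty\) and \(\sup_t\|\d(\e_t)_*\ppi/\d\mu\|_{L^\infty(\mu)}<\infty\), where \((\e_t)_*\ppi\ll\mu\) for all \(t\);
we do not normalise its mass. A Borel function \(G\geq 0\) is a \emph{weak upper gradient} of \(f\) if, for
each test plan \(\ppi\), we have \(f\circ\gamma\in W^{1,1}(0,1)\) for \(\ppi\)-a.e.\ \(\gamma\) and
\(|(f\circ\gamma)'_t|\leq G(\gamma_t)|\dot\gamma_t|\) holds \(\hat\ppi\)-a.e.
The space \(W^{1,p}(\X,\sfd,\mu)\) consists of those \(f\in L^p(\mu)\) having a weak upper gradient in \(L^p(\mu)\).
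Sobolev functions and Lipschitz functions have a minimal weak upper gradient \(|Df|\), which is
subadditive and local, and \(|Df|\leq\lip(f)\) if \(f\in\LIP(\X)\). We shall use the following facts from
\cite{AGS14,AGS13}; see also \cite{AILP24}.
\begin{itemize}
\item \textsc{Stability.} If \(f_n\to f\) \(\mu\)-a.e., \(G_n\) is a weak upper gradient of \(f_n\), and
\(G_n\rightharpoonup G\) in \(L^p(\mu)\), then \(G\) is a weak upper gradient of \(f\).
\item \textsc{Density in energy.} For any \(f\in W^{1,p}(\X,\sfd,\mu)\) there are Lipschitz functions \(f_n\) with
bounded support such that \(f_n\to f\) and \(\lip(f_n)\to|Df|\) in \(L^p(\mu)\).
\end{itemize}
\begin{definition}
We call \((\X,\sfd,\mu)\) \emph{\(p\)-Hilbertian} if all \(f,g\in W^{1,p}(\X,\sfd,\mu)\) satisfy
\begin{equation}\label{eq:par}
|D(f+g)|^2+|D(f-g)|^2=2|Df|^2+2|Dg|^2\quad\mu\text{-a.e.}
\end{equation}
\end{definition}
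By locality, \eqref{eq:par} then holds also for all \(f,g\in\LIP(\X)\). Being \(2\)-Hilbertian is equivalent to being
infinitesimally Hilbertian, see \cite[Section 4.3]{Gigli15}. We also need the next result, which is
\cite[Theorem 3.4]{ST17} for the algebra \(\LIP_b(\X)\).
\begin{theorem}[Superposition principle \cite{ST17}]\label{thm:ST}
Let \((\mu_t)_{t\in[0,1]}\) be a narrowly continuous family of finite Borel measures on \(\X\). Let
\(V\colon\LIP_b(\X)\to L^1(\mu_t\otimes\d t)\) be a linear map that satisfies the Leibniz rule and
\(|V_tf|\leq\bar V\,\lip_a(f)\) for a fixed \(\bar V\in L^1(\mu_t\otimes\d t)\). Suppose that
\(\frac{\d}{\d t}\int f\,\d\mu_t=\int V_tf\,\d\mu_t\) in the sense of distributions for all \(f\in\LIP_b(\X)\).
Then there is a finite measure \(\eeta\), concentrated on curves, such that \((\e_t)_*\eeta=\mu_t\) for all \(t\)
and, for each \(f\in\LIP_b(\X)\), the identity \((f\circ\gamma)'_t=V_tf(\gamma_t)\) holds \(\hat\eeta\)-a.e.
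\end{theorem}

\subsection{Borel Riemannian metrics}
Let \(F=(f_i)_i\) be a finite or infinite sequence of Lipschitz functions, to be thought of as coordinates, and write
\((F\circ\gamma)'_t\coloneqq\big((f_i\circ\gamma)'_t\big)_i\). The letter \(\xi\) always denotes a finitely supported
real sequence. Given a symmetric, positive semidefinite matrix \(Q=(Q_{ij})\) and a real sequence \(v\), we set
\[
Q[\xi]\coloneqq\sum_{i,j}Q_{ij}\xi_i\xi_j,\qquad
\|v\|_Q\coloneqq\inf\big\{c\geq 0\;\big|\;(\xi\cdot v)^2\leq c^2Q[\xi]\text{ for all }\xi\big\}\in[0,+\infty].
\]
It suffices to consider rational \(\xi\). Being dual to a Hilbertian seminorm, \(\|\cdot\|_Q\) is a Hilbert norm on the
vector space where it is finite. Let \(\mathcal Q\subseteq\R^{\N\times\N}\) be the compact, convex set of those \(Q\) with
\(Q_{ii}\leq 1\) for all \(i\). Note that
\begin{equation}\label{eq:lower}
\|v\|_Q\geq\sup_i|v_i|,\qquad Q[\xi]^{1/2}\leq\sum_i|\xi_i|\qquad\text{ for every }Q\in\mathcal Q.
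\end{equation}
\begin{definition}[Borel Riemannian metric]\label{def:BRM}
A \emph{Borel Riemannian metric} on \((\X,\sfd)\) consists of a dense sequence \((y_i)_i\subseteq\X\) and a Borel map
\(Q\colon\X\to\mathcal Q\) such that, letting \(F\coloneqq(\sfd_{y_i})_i\), every curve \(\gamma\) in \(\X\) satisfies
\begin{equation}\label{eq:Riem}
|\dot\gamma_t|=\big\|(F\circ\gamma)'_t\big\|_{Q(\gamma_t)}\quad\text{ for a.e.\ }t\in[0,1].
\end{equation}
\end{definition}
\begin{remark}\label{rmk:auto}{\rm
By \eqref{eq:speed} and \eqref{eq:lower}, the inequality \(\leq\) in \eqref{eq:Riem} is automatic.
The Gram--Schmidt procedure gives Borel maps \(u_i\colon\X\to\ell^2\) with \(Q_{ij}=\langle u_i,u_j\rangle\), and then
\(\|v\|_Q\) is the least norm of a vector \(w\in\ell^2\) with \(\langle u_i,w\rangle=v_i\) for all \(i\).
So Definition \ref{def:BRM} agrees with the formulation in the Introduction.
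\fr}\end{remark}
\begin{remark}\label{rmk:Qmu}{\rm
Let \((\X,\sfd,\mu)\) be \(p\)-Hilbertian and let \(F\) consist of \(1\)-Lipschitz functions. Polarising \eqref{eq:par},
we obtain a Borel map \(Q\colon\X\to\mathcal Q\) with \(Q[\xi]=|D(\xi\cdot F)|^2\) \(\mu\)-a.e., for every \(\xi\)
(compare with the canonical minimal gradient of \cite{ES24}). Letting \(\xi\) vary among rational sequences, we get
\begin{equation}\label{eq:Qmu}
\big\|(F\circ\gamma)'_t\big\|_{Q(\gamma_t)}\leq|\dot\gamma_t|\quad\hat\ppi\text{-a.e., for every test plan }\ppi.
\end{equation}
Here \(Q\) depends on \(\mu\), and nothing is said about individual curves.
\fr}\end{remark}

\section{Two criteria for a fixed reference measure}
In this section \(\mu\) and \(p\) are fixed. Let \(\mathcal T\) be the family of test plans with compact support in
\(C([0,1],\X)\). For \(\ppi\in\mathcal T\) and \(f\in\LIP(\X)\) we define \(b_\ppi(f),m_\ppi\in L^1(\mu)\) by
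\[
b_\ppi(f)\,\mu\coloneqq\e_*\big((f\circ\gamma)'_t\,\hat\ppi\big),\qquad
m_\ppi\,\mu\coloneqq\e_*\big(|\dot\gamma_t|\,\hat\ppi\big).
\]
The operator \(b_\ppi\) is linear, satisfies the Leibniz rule, and \(|b_\ppi(f)|\leq m_\ppi\,\lip(f)\).
H\"older's inequality gives \(m_\ppi\in L^q(\mu)\). Since plans can be added, multiplied by positive constants, and reversed
in time, \(\mathcal D\coloneqq\{b_\ppi\,|\,\ppi\in\mathcal T\}\) is a vector space. We fix a countable dense set \(S\subseteq\X\) and put
\[
|b|\coloneqq\sup_{y\in S}|b(\sfd_y)|\quad\text{ for }b\in\mathcal D,\qquad\text{ so that }|b_\ppi|\leq m_\ppi.
\]
\begin{lemma}\label{lem:flow}
For any \(b\in\mathcal D\) there are a test plan \(\eeta\) and a Borel function \(\rho\colon[0,1]\times\X\to(0,\infty)\) such that
\(\e_*\hat\eeta\) and \(\mu\) have the same null sets and, for each \(f\in\LIP(\X)\),
\begin{equation}\label{eq:flow}
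\rho_t(\gamma_t)\,(f\circ\gamma)'_t=b(f)(\gamma_t),\qquad
\rho_t(\gamma_t)\,|\dot\gamma_t|=|b|(\gamma_t)\qquad\hat\eeta\text{-a.e.}
\end{equation}
In particular, \(|b(f)|\leq|Df|\,|b|\) holds \(\mu\)-a.e.
\end{lemma}
\begin{proof}
Let \(b=b_\ppi\) and let \(K\) be a compact set containing the curves in \(\spt(\ppi)\). Pick a Borel, \(\mu\)-integrable
function \(h\colon\X\to(0,1]\) equal to \(1\) on \(K\). Write \((\e_j)_*\ppi=\sigma_j\mu\) for \(j=0,1\), with \(\sigma_j\geq 0\) bounded.
As in the Dacorogna--Moser construction, set
\[
\rho_t\coloneqq h+(1-t)\sigma_0+t\sigma_1,\qquad\mu_t\coloneqq\rho_t\mu,\qquad
V_tf\coloneqq\frac{b(f)}{\rho_t},\qquad\bar V\coloneqq\frac{m_\ppi}{\rho_t}.
\]
For \(f\in\LIP_b(\X)\) we have
\(\frac{\d}{\d t}\int f\,\d\mu_t=\int f(\gamma_1)-f(\gamma_0)\,\d\ppi=\int b(f)\,\d\mu=\int V_tf\,\d\mu_t\).
Thus Theorem \ref{thm:ST} provides \(\eeta\) with marginals \(\mu_t\) that satisfies the first identity in \eqref{eq:flow} for
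bounded \(f\). The general case follows by truncation, as \(b(f)\) depends only on \(f|_K\).
The second identity follows from the first one and \eqref{eq:speed}. The function \(\rho\) is bounded, and \(\rho_t\geq 1\) on \(K\),
outside which \(m_\ppi\) vanishes. Hence \(\int|\dot\gamma_t|^q\,\d\hat\eeta\leq\int m_\ppi^q\,\d\mu<\infty\) and \(\eeta\) is a test plan.
Since \(\e_*\hat\eeta=\rho_{1/2}\mu\), the weak upper gradient inequality along \(\eeta\) gives the last claim.
\end{proof}
\begin{theorem}\label{thm:criterion}
The following conditions are equivalent:
\begin{itemize}
\item[\(\rm i)\)] The space \((\X,\sfd,\mu)\) is \(p\)-Hilbertian.
\item[\(\rm ii)\)] For every \(\ppi\in\mathcal T\) there are a sequence \(F\) of Lipschitz functions and a Borel field \(Q\)
of positive semidefinite matrices such that \(|\dot\gamma_t|=\|(F\circ\gamma)'_t\|_{Q(\gamma_t)}\) holds \(\hat\ppi\)-a.e.
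\item[\(\rm iii)\)] For all \(y,z\) in some dense subset of \(\X\) it holds that
\begin{equation}\label{eq:two}
|D(\sfd_y+\sfd_z)|^2+|D(\sfd_y-\sfd_z)|^2\leq 4\quad\mu\text{-a.e.}
\end{equation}
\end{itemize}
\end{theorem}
\begin{proof}
Item i) clearly implies iii), and it implies ii) by Remarks \ref{rmk:auto} and \ref{rmk:Qmu}. Now assume ii) or iii).
In the latter case we choose \(S\) inside the given dense set.
\smallskip

\noindent\textsc{Step 1.} Given \(b_1,b_2\in\mathcal D\), consider the seminorms
\(N_x(\alpha)\coloneqq\sup_{y\in S}|\alpha_1b_1(\sfd_y)(x)+\alpha_2b_2(\sfd_y)(x)|\) on \(\R^2\).
We claim that \(N_x\) is Hilbertian for \(\mu\)-a.e.\ \(x\).

Suppose that ii) holds. Take \(b,b'\in\mathcal D\), and let \(\eeta^1,\dots,\eeta^4\) be the plans that Lemma \ref{lem:flow} associates
with \(b,b',b+b',b-b'\). Choose compact sets \(\Gamma_1\subseteq\Gamma_2\subseteq\dots\) whose union has full measure for
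\(\eeta\coloneqq\sum_k\eeta^k\). Let \(A_l\) be the set where the four measures \(\e_*(\hat\eeta^k|_{\Gamma_l\times[0,1]})\) all have positive
density with respect to \(\mu\). By monotone convergence, \(\bigcup_lA_l\) has full \(\mu\)-measure.
Let \(F,Q\) be given by ii) for \(\eeta|_{\Gamma_l}\). By \eqref{eq:flow}, each of the four derivations \(c\) satisfies
\(|c|=\|(c(f_i))_i\|_Q\) \(\mu\)-a.e.\ on \(A_l\). Therefore \(|b+b'|^2+|b-b'|^2=2|b|^2+2|b'|^2\) holds \(\mu\)-a.e.
Applying this to the rational combinations of \(b_1,b_2\), we get the claim.

Suppose that iii) holds. For \(b,b'\in\mathcal D\) and \(y,z\in S\), Lemma \ref{lem:flow} and \eqref{eq:two} give
\[
2b(\sfd_y)+2b'(\sfd_z)=(b+b')(\sfd_y+\sfd_z)+(b-b')(\sfd_y-\sfd_z)\leq 2\sqrt{|b+b'|^2+|b-b'|^2}.
\]
The right-hand side is unaffected by the signs of \(b,b'\), so \((|b|+|b'|)^2\leq|b+b'|^2+|b-b'|^2\).
Hence, for \(\mu\)-a.e.\ \(x\), we have \(N_x(\alpha+\beta)^2+N_x(\alpha-\beta)^2\geq 4\) whenever \(N_x(\alpha)=N_x(\beta)=1\).
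By Schoenberg's theorem \cite{Schoenberg52}, a norm with this property comes from a scalar product.
Degenerate seminorms on \(\R^2\) are always Hilbertian, so the claim follows.
\smallskip

\noindent\textsc{Step 2.} For \(f\in\LIP(\X)\), let \(G\) be the \(\mu\)-essential supremum of the functions \(|b(f)|/|b|\), \(b\in\mathcal D\),
where \(0/0\coloneqq 0\). We claim that \(G=|Df|\). Lemma \ref{lem:flow} gives \(G\leq|Df|\).
Take a test plan \(\ppi\), a compact set \(\Gamma\subseteq C([0,1],\X)\), and \(s<t\). Restricting the curves of \(\ppi|_\Gamma\) to \([s,t]\) and
reparametrising them affinely, we obtain a plan \(\ppi'\in\mathcal T\), for which
\[
\bigg|\int_\Gamma f(\gamma_t)-f(\gamma_s)\,\d\ppi\bigg|=\bigg|\int b_{\ppi'}(f)\,\d\mu\bigg|
\leq\int G\,m_{\ppi'}\,\d\mu=\int_\Gamma\int_s^tG(\gamma_r)|\dot\gamma_r|\,\d r\,\d\ppi.
\]
As \(\Gamma\) is arbitrary, for \(\ppi\)-a.e.\ \(\gamma\) we have \(|f(\gamma_t)-f(\gamma_s)|\leq\int_s^tG(\gamma_r)|\dot\gamma_r|\,\d r\) for all rational \(s<t\).
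Thus \(G\) is a weak upper gradient of \(f\), which proves the claim.
\smallskip

\noindent\textsc{Step 3.} Let \(f,g\in\LIP(\X)\) and \(b_1,b_2\in\mathcal D\). By Lemma \ref{lem:flow}, at \(\mu\)-a.e.\ \(x\) the functional
\(\ell_f(\alpha)\coloneqq\alpha_1b_1(f)(x)+\alpha_2b_2(f)(x)\) has dual norm \(N_x^*(\ell_f)\leq|Df|(x)\), and likewise for \(g\). By Step 1,
\[
\frac{b_1(f+g)^2}{|b_1|^2}+\frac{b_2(f-g)^2}{|b_2|^2}\leq N_x^*(\ell_f+\ell_g)^2+N_x^*(\ell_f-\ell_g)^2\leq 2|Df|^2+2|Dg|^2.
\]
By Step 2, the inequality \(\leq\) in \eqref{eq:par} holds for Lipschitz functions. Given \(f,g\in W^{1,p}(\X,\sfd,\mu)\), take
\(f_n,g_n\) as in the density in energy. Up to a subsequence, they converge \(\mu\)-a.e.\ and
\(|D(f_n\pm g_n)|\rightharpoonup G_\pm\) in \(L^p(\mu)\). Stability gives \(G_\pm\geq|D(f\pm g)|\). For \(\alpha^2+\beta^2\leq 1\) we can pass to the weak limit in
\[
\alpha|D(f_n+g_n)|+\beta|D(f_n-g_n)|\leq\sqrt{2\,\lip(f_n)^2+2\,\lip(g_n)^2},
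\]
obtaining \(G_+^2+G_-^2\leq 2|Df|^2+2|Dg|^2\). This is the inequality \(\leq\) in \eqref{eq:par}.
The opposite one is the same inequality for the pair \(f+g\), \(f-g\).
\end{proof}

\section{Characterisation of universal infinitesimal Hilbertianity}
We begin with the tool that takes us from almost every curve to every curve. Let \(K\) be a compact metric space,
\(\Lambda(K)\) the compact space of its \(1\)-Lipschitz curves, and \(F=(f_i)_i\subseteq\LIP(K)\). For \(\gamma\in\Lambda(K)\) and \(s\neq t\) we set
\[
w(\gamma;s,t)\coloneqq\bigg(\frac{\sfd(\gamma_s,\gamma_t)}{|t-s|},\frac{F(\gamma_t)-F(\gamma_s)}{t-s}\bigg)
\in W\coloneqq[0,1]\times\prod_i\big[-\Lip(f_i),\Lip(f_i)\big].
\]
The product \(W\) is compact and metrisable. For a.e.\ \(t\), the point \(w(\gamma;s,t)\) converges to
\(w(\gamma,t)\coloneqq\big(|\dot\gamma_t|,(F\circ\gamma)'_t\big)\) as \(s\to t\).
\begin{lemma}\label{lem:minimax}
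Let \(\mathcal C\neq\emptyset\) be a compact, convex subset of a countable product of lines. Let
\(\Psi\colon\mathcal C\times W\to[0,\infty)\) be continuous, and convex in the first variable. Say that a Borel map
\(Q\colon K\to\mathcal C\) \emph{fits} \(\gamma\in\Lambda(K)\) if \(\Psi\big(Q(\gamma_t),w(\gamma,t)\big)=0\) for a.e.\ \(t\).
Suppose that for each Borel probability measure \(\ppi\) on \(\Lambda(K)\) there is a Borel map that fits \(\ppi\)-a.e.\ \(\gamma\).
Then there is a Borel map that fits every \(\gamma\in\Lambda(K)\).
\end{lemma}
\begin{proof}
\textsc{Step 1.} Let \((w_j,\varepsilon_j)_j\) enumerate the pairs formed by a point of a countable dense subset of \(W\) and a positive rational. Define
\[
B_j\coloneqq\Big\{w\in W\;\Big|\;\max_{\mathcal C}\big|\Psi(\cdot,w)-\Psi(\cdot,w_j)\big|\leq\varepsilon_j\Big\},\qquad
\psi_j\coloneqq\big(\Psi(\cdot,w_j)-\varepsilon_j\big)^+.
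\]
The set \(B_j\) is closed, and \(\psi_j\) is continuous and convex. Let \(\mathcal F_j\) be the set of pairs \((\gamma,\nu)\), where
\(\gamma\in\Lambda(K)\), \(\nu\) is a measure on \([0,1]\) with \(0\leq\nu\leq\Leb^1\), and \(w(\gamma;s,t)\in B_j\) for all distinct \(s,t\in\spt(\nu)\).
If \(\nu_k\rightharpoonup\nu\), then each point of \(\spt(\nu)\) is a limit of points of \(\spt(\nu_k)\). Hence \(\mathcal F_j\) is compact.
As \(\spt(\nu)\) has no isolated points, each \((\gamma,\nu)\in\mathcal F_j\) satisfies \(w(\gamma,t)\in B_j\) for \(\nu\)-a.e.\ \(t\). Consequently,
\begin{equation}\label{eq:Phi}
\Phi_Q(j,\gamma,\nu)\coloneqq\int\psi_j\big(Q(\gamma_t)\big)\,\d\nu(t)
\end{equation}
vanishes whenever \((\gamma,\nu)\in\mathcal F_j\) and \(Q\) fits \(\gamma\).
\smallskip

\noindent\textsc{Step 2.} Fix \(n\) and let \(\Omega\coloneqq\bigcup_{j\leq n}\{j\}\times\mathcal F_j\). We claim that some continuous
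\(Q^n\colon K\to\mathcal C\) satisfies \(\Phi_{Q^n}<2^{-n}\) on \(\Omega\). For continuous \(Q\) we have \(\Phi_Q\in C(\Omega)\), and \(\Phi_Q\) is pointwise convex in \(Q\).
If the claim fails, then the convex set
\[
\big\{\phi\in C(\Omega)\;\big|\;\phi\geq\Phi_Q\text{ for some continuous }Q\colon K\to\mathcal C\big\}
\]
misses the open, convex set \(\{\phi\,|\,\max\phi<2^{-n}\}\). By the Hahn--Banach theorem the two sets are separated by a non-zero
measure \(P\) on \(\Omega\). It must be non-negative, so after normalisation it is a probability measure with
\begin{equation}\label{eq:HB}
\int\Phi_Q\,\d P\geq 2^{-n}\quad\text{ for every continuous }Q\colon K\to\mathcal C.
\end{equation}
Let \(\ppi\) be the law of \(\gamma\) under \(P\), and let \(\bar Q\) fit \(\ppi\)-a.e.\ \(\gamma\). By Step 1, \(\Phi_{\bar Q}=0\) holds \(P\)-a.e.
Given \(\delta>0\), Lusin's theorem and Dugundji's extension theorem provide a continuous \(Q\colon K\to\mathcal C\) with
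\(\e_*\hat\ppi(\{Q\neq\bar Q\})<\delta\). Since \(\nu\leq\Leb^1\), we get \(\int\Phi_Q\,\d P\leq\delta\max\Psi\).
For small \(\delta\) this contradicts \eqref{eq:HB}.
\smallskip

\noindent\textsc{Step 3.} The set of cluster points of \((Q^n(x))_n\) is non-empty and compact. It meets a closed set \(Z\subseteq\mathcal C\) exactly when
\(\liminf_n{\rm dist}(Q^n(x),Z)=0\), which is a Borel condition on \(x\). By the Kuratowski--Ryll-Nardzewski theorem
\cite[Theorem 12.13]{Kechris}, we can choose a cluster point \(Q(x)\) in a Borel way.
If \((\gamma,\nu)\in\mathcal F_j\), then \(\sum_{n\geq j}\Phi_{Q^n}(j,\gamma,\nu)<\infty\), so \(\psi_j(Q^n(\gamma_t))\to 0\) for \(\nu\)-a.e.\ \(t\). Therefore
\begin{equation}\label{eq:limit}
\Psi\big(Q(\gamma_t),w_j\big)\leq\varepsilon_j\quad\text{ for }\nu\text{-a.e.\ }t,\text{ whenever }(\gamma,\nu)\in\mathcal F_j.
\end{equation}
Now fix \(\gamma\in\Lambda(K)\) and a rational \(\varepsilon>0\). Consider the closed sets
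\[
E_{j,k}\coloneqq\big\{t\in[0,1]\;\big|\;w(\gamma;s,t)\in B_j\text{ for all }s\in[0,1]\text{ with }0<|s-t|<1/k\big\}.
\]
The interiors of the sets \(B_j\) with \(\varepsilon_j=\varepsilon\) cover \(W\), so the corresponding sets \(E_{j,k}\) cover almost all of \([0,1]\).
If \(I\) is a closed interval shorter than \(1/k\), then \((\gamma,\Leb^1|_{E_{j,k}\cap I})\in\mathcal F_j\).
Thus \eqref{eq:limit} and the definition of \(B_j\) give \(\Psi\big(Q(\gamma_t),w(\gamma,t)\big)\leq 2\varepsilon\) for a.e.\ \(t\).
As \(\varepsilon\) is arbitrary, \(Q\) fits \(\gamma\).
\end{proof}
\begin{remark}\label{rmk:plans}{\rm
Call \emph{homogeneous} a relation between \(\gamma_t\) and \(w(\gamma,t)\) that holds when \(w(\gamma,t)=0\) and is invariant under
multiplication of \(w(\gamma,t)\) by positive constants. We record two facts about such a relation.
\begin{itemize}
\item[\(\rm a)\)] Let \(\ppi\) be a probability measure on \(\Lambda(K)\) and \(\mu\coloneqq\e_*\hat\ppi\). If the relation holds a.e.\ along all test plans
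for \(\mu\), then it holds \(\hat\ppi\)-a.e. Indeed, let \(\ppi'\) be the law of the curve \(s\mapsto\gamma_{(\tau+s)/2}\), where \((\gamma,\tau)\) has law \(\hat\ppi\).
Then \((\e_s)_*\ppi'\leq 2\mu\), so \(\ppi'\) is a test plan for every exponent. Moreover, \((\tau,s)\mapsto(\tau+s)/2\) sends the Lebesgue measure of
\([0,1]^2\) to a measure equivalent to that of \([0,1]\).
\item[\(\rm b)\)] If the relation holds a.e.\ along each \(\gamma\in\Lambda(K)\), then it holds a.e.\ along each curve in \(K\).
Indeed, write \(\gamma=\tilde\gamma\circ\ell\), with \(\tilde\gamma\) parametrised by arc length and \(\ell'=|\dot\gamma|\). Then cut \(\tilde\gamma\) into pieces of
length at most \(1\), and use that \(\ell'=0\) a.e.\ on the preimage of a null set.\fr
\end{itemize}
}\end{remark}
We can now prove the main result.
\begin{theorem}[Characterisation of UIH spaces]\label{thm:main}
Let \((\X,\sfd)\) be a complete, separable metric space. Then the following conditions are equivalent:
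\begin{itemize}
\item[\(\rm i)\)] The space \((\X,\sfd)\) is universally infinitesimally Hilbertian.
\item[\(\rm ii)\)] The space \((\X,\sfd,\mu)\) is \(p\)-Hilbertian for every reference measure \(\mu\) and every \(p\in(1,\infty)\).
\item[\(\rm iii)\)] For some \(p\in(1,\infty)\), the inequality \eqref{eq:two} holds for every compactly supported reference measure
and all \(y,z\) in a dense subset of \(\X\).
\item[\(\rm iv)\)] Every non-empty compact subset of \(\X\) has a Borel Riemannian metric.
\end{itemize}
If \(\X\) is locally compact, then they are also equivalent to:
\begin{itemize}
\item[\(\rm v)\)] The space \((\X,\sfd)\) has a Borel Riemannian metric.
\end{itemize}
The dense sequences in {\rm iv)} and {\rm v)} can be prescribed arbitrarily.
\end{theorem}
\begin{proof}
The implications \({\rm ii)}\Rightarrow{\rm i)}\Rightarrow{\rm iii)}\) are immediate. The curves in the support of a plan \(\ppi\in\mathcal T\) lie in a compact set,
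so each of iv) and v) implies ii) by Theorem \ref{thm:criterion}.

Assume iii). Let \(K\subseteq\X\) be compact and let \(F\) be a sequence of \(1\)-Lipschitz functions on \(\X\).
We claim that there is a Borel map \(Q\colon K\to\mathcal Q\) such that
\begin{equation}\label{eq:all}
\big\|(F\circ\gamma)'_t\big\|_{Q(\gamma_t)}\leq|\dot\gamma_t|\quad\text{ for a.e.\ }t,\text{ for every curve }\gamma\text{ in }K.
\end{equation}
Let \((\xi^k)_k\) enumerate the rational, finitely supported sequences with \(\sum_i|\xi_i|\leq 1\), and set
\[
\Psi\big(Q,(s,v)\big)\coloneqq\sum_k2^{-k}\big((\xi^k\cdot v)^2-s^2Q[\xi^k]\big)^+\quad\text{ for }Q\in\mathcal Q,\ (s,v)\in W.
\]
This function is continuous, convex in \(Q\), and vanishes exactly when \(\|v\|_Q\leq s\). Given a probability measure \(\ppi\) on \(\Lambda(K)\), the space
\((\X,\sfd,\e_*\hat\ppi)\) is \(p\)-Hilbertian by Theorem \ref{thm:criterion}. By Remarks \ref{rmk:Qmu} and \ref{rmk:plans} a), some Borel map fits
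\(\ppi\)-a.e.\ curve. So Lemma \ref{lem:minimax} and Remark \ref{rmk:plans} b) yield \eqref{eq:all}.

Choosing as \(F\) the distance functions from a dense sequence in \(K\), we obtain iv) by Remark \ref{rmk:auto}.
If \(\X\) is locally compact, take a dense sequence in \(\X\) instead, and cover \(\X\) by the interiors of compact sets \(K_1,K_2,\dots\), with associated maps \(Q^1,Q^2,\dots\)
Define \(Q(x)\coloneqq Q^m(x)\), where \(m\) is the first index with \(x\in{\rm int}(K_m)\). For any curve \(\gamma\), the set \(\gamma^{-1}({\rm int}(K_m))\) is a countable
union of closed intervals, to each of which \eqref{eq:all} applies. This proves v).
\end{proof}
On subsets of \(\R^n\) the tensor can be written in the usual coordinates. In the next statement \(\gamma'_t\in\R^n\) is the classical derivative,
while \(|\dot\gamma_t|\) is the speed with respect to \(\sfd\).
\begin{corollary}\label{cor:Rn}
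Let \(\X\subseteq\R^n\) be closed and let \(\sfd\) be a distance on \(\X\) with \(L^{-1}|x-y|\leq\sfd(x,y)\leq L|x-y|\) for some \(L\geq 1\).
Then \((\X,\sfd)\) is UIH if and only if there is a Borel field \(g\) of positive definite \(n\times n\) matrices on \(\X\) such that every curve in \(\X\) satisfies
\[
|\dot\gamma_t|^2=g(\gamma_t)[\gamma'_t]\quad\text{ for a.e.\ }t.
\]
One can take \(L^{-2}I\leq g\leq L^2I\).
\end{corollary}
\begin{proof}
Let \(F\) be the coordinate functions. Sufficiency follows from Theorem \ref{thm:criterion} ii) with \(Q\coloneqq g^{-1}\).
For necessity we use Lemma \ref{lem:minimax} with \(\mathcal C\coloneqq\{g\,|\,L^{-2}I\leq g\leq L^2I\}\) and \(\Psi(g,(s,v))\coloneqq|g[v]-s^2|\),
and we patch as in the previous proof. By Remark \ref{rmk:plans}, it suffices to find, for each compactly supported \(\mu\) on \(\X\),
a Borel map \(g\colon\X\to\mathcal C\) for which the identity holds a.e.\ along all test plans (with \(p=2\)).

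Let \(Q[\xi]=|D(\xi\cdot F)|^2\), as in Remark \ref{rmk:Qmu} up to a rescaling of \(F\). By \cite{LPR21}, there is a Borel field \(P\) of orthogonal projections such that the
\emph{Euclidean} minimal weak upper gradient of \(\xi\cdot F\) is \(|P\xi|\). The two distances have the same test plans, thus \(L^{-2}P\leq Q\leq L^2P\) holds \(\mu\)-a.e.
Then \(g\coloneqq(Q+I-P)^{-1}\) belongs to \(\mathcal C\), and \(g[v]=\|v\|_Q^2\) whenever \(\|v\|_Q<\infty\).
By \eqref{eq:Qmu}, along test plans we have \(g[\gamma'_t]=\|\gamma'_t\|_Q^2\leq|\dot\gamma_t|^2\).

Conversely, fix \(y\in\X\) and a compactly supported \(f\in\LIP(\R^n)\) that equals \(\sfd_y\) on \(\spt(\mu)\). It is shown in \cite[Section 2]{DLP20} that the
Alberti--Marchese gradient of \(f\) satisfies \((f\circ\gamma)'_t=\nablaAM f(\gamma_t)\cdot\gamma'_t\) along test plans.
So \(L|\nablaAM f-\xi|\) is a weak upper gradient of \(\sfd_y-\xi\cdot F\), whence \(Q[\xi]^{1/2}\leq 1+L|\nablaAM f-\xi|\) holds \(\mu\)-a.e.\ for all rational \(\xi\).
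It follows that \(Q[\nablaAM f]\leq 1\), thus \(|(\sfd_y\circ\gamma)'_t|\leq\|\gamma'_t\|_Q\) along test plans. We conclude by \eqref{eq:speed}.
\end{proof}
\begin{remark}{\rm
It matters that \(g\) computes the speed of every curve. The length distance induced by a merely measurable Riemannian tensor
need not give an infinitesimally Hilbertian space \cite{Ryborz25}.
\fr}\end{remark}

\section{New classes of universally infinitesimally Hilbertian spaces}
By Theorem \ref{thm:main} iv), closed subsets of UIH spaces are UIH. Products are equally easy to handle.
\begin{proposition}
The product of \((\X_1,\sfd_1)\) and \((\X_2,\sfd_2)\), with the distance \((\sfd_1^2+\sfd_2^2)^{1/2}\), is UIH if and only if both factors are UIH.
\end{proposition}
\begin{proof}
The factors are isometric to closed subsets of the product. Conversely, a plan in \(\mathcal T\) lives in a product \(K_1\times K_2\) of compact sets,
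which have Borel Riemannian metrics \((F^1,Q^1)\) and \((F^2,Q^2)\). Since \(|\dot\gamma_t|^2=|\dot\gamma^1_t|^2+|\dot\gamma^2_t|^2\),
item ii) of Theorem \ref{thm:criterion} holds with the coordinates \((F^1,F^2)\) and the block diagonal matrix \(Q^1\oplus Q^2\).
\end{proof}
Let \((\X,\sfd,\mm)\) be an \(\RCD(K,\infty)\) space with \(\spt(\mm)=\X\), and denote by \(|Df|_\mm\) the minimal weak upper gradient relative to \(\mm\) and \(p=2\).
We recall from \cite[Section 6]{AGS14b} and \cite{AGMR15} that the heat flow \(P_t\) is given by probability kernels that are absolutely continuous with respect to \(\mm\).
Moreover, if \(f\in\LIP(\X)\) has bounded support, then \(P_tf\) is Lipschitz, \(P_tf\to f\) pointwise as \(t\searrow 0\), and
\begin{equation}\label{eq:BE}
\lip(P_tf)^2\leq e^{-2Kt}P_t\big(|Df|_\mm^2\big)\quad\text{ at every point of }\X.
\end{equation}
\begin{theorem}\label{thm:RCD}
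Let \((\X,\sfd,\mm)\) be an \(\RCD(K,\infty)\) space with \(\spt(\mm)=\X\). Then \((\X,\sfd)\) is UIH.
\end{theorem}
\begin{proof}
We check item iii) of Theorem \ref{thm:main} with \(p=2\). Let \(\mu\) have compact support and \(y,z\in\X\). Set \(f\coloneqq(R-\sfd_y)^+\) and \(g\coloneqq(R-\sfd_z)^+\),
with \(R\) so large that both functions are positive on \(\spt(\mu)\). Let \(G^\pm_t\coloneqq\lip(P_t(f\pm g))\). By \eqref{eq:BE} and by \eqref{eq:par} for \(\mm\), we have everywhere
\[
(G_t^+)^2+(G_t^-)^2\leq e^{-2Kt}P_t\big(2|Df|_\mm^2+2|Dg|_\mm^2\big)\leq 4e^{-2Kt}.
\]
Along a sequence \(t_n\searrow 0\), the functions \(G^\pm_{t_n}\) converge weakly in \(L^2(\mu)\) to some \(G^\pm\), and
\((G^+)^2+(G^-)^2\leq 4\) by convexity. By stability, \(G^\pm\) is a weak upper gradient of \(f\pm g\) with respect to \(\mu\), hence also of \(\sfd_y\pm\sfd_z\).
This is \eqref{eq:two}.
\end{proof}
Finally, let \((\mathscr P_2(\X),W_2)\) be the quadratic Wasserstein space over \(\X\), which is complete and separable.
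By Lisini's theorem \cite{Lisini07}, any curve \((\nu_t)_t\) in \(\mathscr P_2(\X)\) with square-integrable speed has a \emph{lift}:
a probability measure \(\eeta\) on curves in \(\X\) such that \((\e_t)_*\eeta=\nu_t\) for all \(t\) and \(\int|\dot\gamma_t|^2\,\d\eeta=|\dot\nu_t|^2\) for a.e.\ \(t\).
\begin{theorem}\label{thm:Wass}
Let \(\mathfrak M\) be a finite Borel measure on \(\mathscr P_2(\X)\) and let \(\mu\coloneqq\int\nu\,\d\mathfrak M(\nu)\). If \((\X,\sfd,\mu)\) is infinitesimally Hilbertian,
then so is \((\mathscr P_2(\X),W_2,\mathfrak M)\). In particular, \(\mathscr P_2(\X)\) is UIH if and only if \(\X\) is UIH.
\end{theorem}
\begin{proof}
The second claim follows from the first one and Theorem \ref{thm:main} iii), because the Dirac masses form a closed, isometric copy of \(\X\).
To prove the first claim, let \((y_i)_i\) be dense in \(\X\), let \(F\coloneqq(\sfd_{y_i})_i\), and let \(Q\) be as in Remark \ref{rmk:Qmu}.
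The measures supported on finitely many points \(y_i\) are dense in \(\mathscr P_2(\X)\). We verify \eqref{eq:two} for two such measures \(\sigma,\tau\).

Put \(D_\sigma\coloneqq W_2(\cdot,\sigma)\). Select an optimal plan from \(\nu\) to \(\sigma\) in a Borel way \cite[Corollary 5.22]{Villani09}, and write it as a finite sum
\(\sum_i(w_i(\nu,\cdot)\,\nu)\otimes\delta_{y_i}\). The densities \(w_i\geq 0\) can be chosen jointly Borel, with \(\sum_iw_i=1\). Define
\[
\xi_\sigma(\nu,x)\coloneqq\frac{1}{D_\sigma(\nu)}\big(w_i(\nu,x)\,\sfd(x,y_i)\big)_i\quad\text{ if }\nu\neq\sigma,\qquad\xi_\sigma(\sigma,x)\coloneqq 0.
\]
By \eqref{eq:lower} and Jensen's inequality, \(\int Q(x)[\xi_\sigma(\nu,x)]\,\d\nu(x)\leq 1\). Do the same for \(\tau\) and set
\[
G_\pm(\nu)^2\coloneqq\int Q(x)\big[\xi_\sigma(\nu,x)\pm\xi_\tau(\nu,x)\big]\,\d\nu(x).
\]
Then \(G_+^2+G_-^2\leq 4\), and it remains to show that \(G_\pm\) is a weak upper gradient of \(D_\sigma\pm D_\tau\).

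Let \((\nu_t)_t\) be a curve with lift \(\eeta\). Each map \(t\mapsto\sfd_{y_i}\circ\e_t\in L^2(\eeta)\) is absolutely continuous, and for a.e.\ \(t\) its strong derivative is
\(\gamma\mapsto(\sfd_{y_i}\circ\gamma)'_t\). Fix \(t\in(0,1)\) at which this holds for all \(i\) and at which \(s\mapsto D_\sigma(\nu_s)\) is differentiable. For all \(s\) we have
\[
D_\sigma(\nu_s)^2\leq\sum_i\int w_i(\nu_t,\gamma_t)\,\sfd(\gamma_s,y_i)^2\,\d\eeta(\gamma),
\]
since the right-hand side is the cost of a coupling of \(\nu_s\) and \(\sigma\), and equality holds for \(s=t\). The two sides thus have the same derivative at \(t\), which gives
\begin{equation}\label{eq:dW}
\frac{\d}{\d t}D_\sigma(\nu_t)=\int\xi_\sigma(\nu_t,\gamma_t)\cdot(F\circ\gamma)'_t\,\d\eeta(\gamma).
\end{equation}
(If \(\nu_t=\sigma\), both sides of \eqref{eq:dW} are zero.) The same formula holds for \(\tau\).

Now let \(\boldsymbol\Pi\) be a test plan on \((\mathscr P_2(\X),W_2,\mathfrak M)\). The relation of being a lift is Borel, so the Jankov--von Neumann theorem
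\cite[Theorem 18.1]{Kechris} gives a \(\boldsymbol\Pi\)-measurable choice of lifts \(\nu_\cdot\mapsto\eeta_{\nu_\cdot}\).
The measure \(\bar\eeta\coloneqq\int\eeta_{\nu_\cdot}\,\d\boldsymbol\Pi\) has the same energy as \(\boldsymbol\Pi\), and
\((\e_t)_*\bar\eeta=\int\nu\,\d(\e_t)_*\boldsymbol\Pi(\nu)\leq C\mu\). Hence it is a test plan on \((\X,\sfd,\mu)\), and \eqref{eq:Qmu} holds a.e.\ along
\(\eeta_{\nu_\cdot}\) for \(\boldsymbol\Pi\)-a.e.\ \(\nu_\cdot\). By \eqref{eq:dW} and the Cauchy--Schwarz inequality,
\[
\Big|\frac{\d}{\d t}(D_\sigma\pm D_\tau)(\nu_t)\Big|\leq\int Q(\gamma_t)\big[(\xi_\sigma\pm\xi_\tau)(\nu_t,\gamma_t)\big]^{1/2}|\dot\gamma_t|\,\d\eeta_{\nu_\cdot}(\gamma)
\leq G_\pm(\nu_t)\,|\dot\nu_t|
\]
holds \(\hat{\boldsymbol\Pi}\)-a.e. We conclude by Theorem \ref{thm:criterion}.
\end{proof}
In particular, by \cite{NPS25} and Theorem \ref{thm:RCD}, the Wasserstein space over any separable Alexandrov space or any \(\RCD(K,\infty)\) space is UIH.

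\section{Failure of global metrics without local compactness}
In this last section we show that local compactness cannot be dropped in Theorem \ref{thm:main} v). The example has horizontal and vertical curves that
every measure can tell apart, but no single Borel set can. It is inspired by Blackwell's theorem \cite{Blackwell80} that no Borel function identifies all limits in probability.
\begin{theorem}\label{thm:counter}
There is a complete, separable UIH space that has no Borel Riemannian metric.
\end{theorem}
\begin{proof}
\textsc{Step 1: the space.} Let \(\lambda\) be the law of \(r=(r_m)_{m\geq 1}\), where \(r_0\coloneqq 1\) and the increments \(r_m-r_{m-1}\) are independent exponential variables of mean \(1\).
By the law of large numbers, there is \(L\geq 1\) such that \(R\coloneqq\prod_m[m/L,Lm]\) has \(\lambda(R)>0\). Let \(\mathcal A\) be the set of strictly increasing sequences
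\(a=(a_m)_{m\geq 1}\) of positive integers. Put \([m]\coloneqq 1\) for odd \(m\) and \([m]\coloneqq 2\) for even \(m\).
For \(x=(u,r,a)\in\Y\coloneqq[0,1]^2\times R\times\mathcal A\) we define
\[
c_m(x)\coloneqq r_m-m^2u_{[m]},\qquad
z_n(x)\coloneqq\begin{cases}1/(L^2r_m)&\text{ if }a_m\leq n<a_{m+1},\\0&\text{ if }n<a_1,\end{cases}
\]
and we endow \(\Y\) with the distance
\[
\sfd(x,x')\coloneqq\max\Big\{\|u-u'\|_1,\ \sup_n|z_n(x)-z_n(x')|,\
\sup_m\max_{\phi\in\{a_m,c_m\}}2^{-m}\min\big\{1,|\phi(x)-\phi(x')|^{1/2}\big\}\Big\}.
\]
Since \(0\leq z_n\leq 1/m\) for \(n\geq a_m\), the map \((z_n)_n\) is continuous from the product topology into \(c_0\).
Hence \(\sfd\) induces the product topology, and \(\Y\) is complete and separable, with diameter at most \(2\).

Add two points \(o_\pm\), with \(\sfd(o_\pm,x)\coloneqq 3+u_1\pm u_2\) and \(\sfd(o_+,o_-)\coloneqq 2\). Then join each pair of distinct points of a countable dense subset of \(\Y\)
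by a new segment, whose length is their distance. The resulting space \(\X\) is complete and separable, contains \(\Y\cup\{o_\pm\}\) isometrically, and has \(o_\pm\) as isolated points.
By concatenating segments, any \(x,x'\in\Y\) can be joined by a path of length at most \(2\,\sfd(x,x')\). So any Lipschitz map from a compact subset of \([0,1]\) to \(\Y\) extends to a curve in \(\X\).
We extend \(u\) and \(z_n\) affinely along the segments and by zero at \(o_\pm\). They remain \(1\)-Lipschitz, and \(z_n\to 0\) pointwise.
\smallskip

\noindent\textsc{Step 2: the curves.} Let \(e_1,e_2\) be the standard basis of \(\R^2\). On \(\Y\) we set \(w_n\coloneqq m^2(Lr_m)^{-2}e_{[m]}\) if \(a_m\leq n<a_{m+1}\), and \(w_n\coloneqq 0\) if \(n<a_1\).
Then \(w_n\in[0,1]^2\), and the sum of its components lies in \([L^{-4},1]\) for \(n\geq a_1\). We claim that every curve \(\gamma\) in \(\X\) satisfies
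\begin{equation}\label{eq:curves}
(z_n\circ\gamma)'_t=-w_n(\gamma_t)\cdot(u\circ\gamma)'_t,\qquad|\dot\gamma_t|=\|(u\circ\gamma)'_t\|_1\qquad\text{ for a.e.\ }t\in\gamma^{-1}(\Y).
\end{equation}
Indeed, if the speed at \(t\in\gamma^{-1}(\Y)\) is finite, then \(\phi(\gamma_s)-\phi(\gamma_t)=O(|s-t|^2)\) as \(s\to t\) in \(\gamma^{-1}(\Y)\), for each \(\phi\in\{a_m,c_m\}\).
This gives the first identity. For the second one we apply \eqref{eq:speed} to \(1\)-Lipschitz extensions of the functions \(u_1\pm u_2\), \(z_n\), and
\(2^{-m}\min\{1,|\phi-\alpha|^{1/2}\}\), with \(\phi\in\{a_m,c_m\}\) and \(\alpha\in\mathbb Q\). Those of the last type have zero derivative a.e.\ on \(\gamma^{-1}(\Y)\):
by the above estimate where \(\phi\neq\alpha\), and by locality where \(\phi=\alpha\). Finally, \(|(z_n\circ\gamma)'|\leq\|(u\circ\gamma)'\|_1\) by the first identity.
\smallskip

\noindent\textsc{Step 3: \(\X\) is UIH.} Fix \(\mu\), and let \(w\) be a weak\(^*\) limit in \(L^\infty(\mu|_\Y)\) of a subsequence of \((w_n)_n\). The components of \(w\) have sum at least \(L^{-4}\), so \(w\neq 0\) a.e.
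Let \(\ppi\) be a test plan for \(p=2\). The functions \((z_n\circ\gamma)'_t\) are dominated by \(|\dot\gamma_t|\) and their primitives tend to zero, thus they tend to zero weakly in \(L^2(\hat\ppi)\).
As \(\e_*\hat\ppi\ll\mu\), we deduce from \eqref{eq:curves} that \(w(\gamma_t)\cdot(u\circ\gamma)'_t=0\) holds \(\hat\ppi\)-a.e.\ on \(\e^{-1}(\Y)\).

Let \(F\coloneqq(u_1,u_2,{\rm dist}(\cdot,\Y))\). We define a Borel field \(v\colon\X\to\R^3\setminus\{0\}\) as follows. On \(\Y\), let \(v\coloneqq(\bar v,0)\), with \(\bar v\perp w\) and \(\|\bar v\|_1=1\).
On each open half of a segment, let \(v\) be the derivative of \(F\) with respect to arc length. On the countable set that remains, where curves have zero speed a.e., \(v\) is arbitrary.
Then \((F\circ\gamma)'_t=\pm|\dot\gamma_t|\,v(\gamma_t)\) holds \(\hat\ppi\)-a.e. So item ii) of Theorem \ref{thm:criterion} holds with \(Q\coloneqq v\otimes v\).
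\smallskip

\noindent\textsc{Step 4: a Borel metric would separate directions.} For \(i=1,2\), call \emph{\(i\)-fragment} a Lipschitz map \(\gamma\colon E\to\Y\), where \(E\subseteq[0,1]\) is compact with \(\Leb^1(E)>0\),
such that \(u(\gamma_s)-se_i\) is constant. It extends to a curve, which has speed \(1\) a.e.\ on \(E\) by \eqref{eq:curves}.

Suppose that \(Q\) is a Borel Riemannian metric on \(\X\). The isolated points \(o_\pm\) belong to its dense sequence; say \(y_1=o_+\) and \(y_2=o_-\).
On \(\Y\) we have \(\sfd_{y_1}+\sfd_{y_2}=6+2u_1\) and \(\sfd_{y_1}-\sfd_{y_2}=2u_2\). Thus \eqref{eq:Riem} gives \(4\leq 2+2Q_{12}\) a.e.\ along \(1\)-fragments and \(4\leq 2-2Q_{12}\) a.e.\ along \(2\)-fragments.
Hence \(\Y\) is the union of the Borel sets \(Z_1\coloneqq\Y\cap\{Q_{12}<1\}\) and \(Z_2\coloneqq\Y\cap\{Q_{12}=1\}\), and
\begin{equation}\label{eq:nofrag}
\text{no }i\text{-fragment takes values in }Z_i,\quad\text{ for }i=1,2.
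\end{equation}
Consider the sections \(Z_i^a\coloneqq\{(u,r)\,|\,(u,r,a)\in Z_i\}\). The set of \(a\in\mathcal A\) with \((\Leb^2\otimes\lambda)(Z_1^a)>0\) is Borel. By the Galvin--Prikry theorem
\cite[Theorem 19.11]{Kechris}, some \(h\in\mathcal A\) has either all or none of its subsequences in this set. Since \(\lambda(R)>0\), there is \(i\in\{1,2\}\) such that
\begin{equation}\label{eq:GP}
(\Leb^2\otimes\lambda)(Z_i^a)>0\quad\text{ for every subsequence }a\text{ of }h.
\end{equation}

\noindent\textsc{Step 5: a contradiction.} Call \(m\geq 1\) \emph{active} if \([m]=i\). For active \(m\), let \(j_m\) be independent variables, uniformly distributed on \(J_m\coloneqq\{4^m,\dots,2\cdot 4^m-1\}\).
Define a subsequence \(a(j)\) of \(h\) by \(a_m\coloneqq h_{j_m}\) and \(a_{m+1}\coloneqq h_{j_m+1}\) for active \(m\), and \(a_1\coloneqq h_1\) if \(i=2\).
On the space of triples \(\theta=(u,r,j)\), with \(u\in\R^2\), we consider the product of \(\Leb^2\), \(\lambda\), and the law of \(j\). Let \(x(\theta)\coloneqq(u,r,a(j))\).
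By \eqref{eq:GP}, the set \(\{\theta\,|\,x(\theta)\in Z_i\}\) has positive measure.

Define a flow \(T_s\) as follows. The point \(u\) moves to \(u+se_i\), and the inactive \(r_m\) (including \(r_0\)) are fixed. For active \(m\), the value \(r_m\) increases with speed \(m^2\).
When it reaches \(r_{m+1}\), it jumps back to \(r_{m-1}\) and \(j_m\) decreases by one, cyclically in \(J_m\); we call this an \emph{\(m\)-reset}.
Conditionally on the inactive \(r_m\), the active ones are independent and uniform in \([r_{m-1},r_{m+1})\). So \(T_s\) acts on each pair \((r_m,j_m)\) as a rotation of a circle with its uniform measure,
and hence it preserves the product measure. By Fubini's theorem, for a set of \(\theta\) of positive measure,
\[
E_\theta\coloneqq\big\{s\in[0,1]\;\big|\;x(T_s\theta)\in Z_i\big\}\quad\text{ satisfies }\quad\Leb^1(E_\theta)>0.
\]
By the law of large numbers and the Borel--Cantelli lemma, we can fix such a \(\theta\) for which, in addition, \(\sup_mm/r_{m-1}<\infty\) and all large active \(m\) satisfy
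\(r_{m+1}-r_{m-1}\geq m^{-2}\) and \(j_m>4^m+m^4+1\). For these \(m\) there are at most \(m^4+1\) \(m\)-resets during \([0,1]\), and none of them wraps around \(J_m\).
Choose \(M\geq 2\) such that this holds for all active \(m\geq M\) and \(\sum_{m\geq M}2^{1-m}(m^4+1)<\Leb^1(E_\theta)\).
Then there are an interval \(I\subseteq[0,1]\) with no \(m\)-resets for \(m<M\), and a compact set \(E\subseteq E_\theta\cap I\) of positive measure, whose distance from the \(m\)-reset times in \([0,1]\) is at least \(2^{-m}\) for each \(m\geq M\).

We claim that \(\gamma_s\coloneqq x(T_s\theta)\) is Lipschitz on \(E\). For inactive \(m\), the function \(c_m\) is constant along the flow. For active \(m\), the functions \(c_m,a_m,a_{m+1}\) change only at \(m\)-resets,
and two points of \(E\) separated by an \(m\)-reset are at distance at least \(2^{-m}\). This controls the last term in \(\sfd\), and the first term is trivial.
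As for \(z_n\), its formula makes sense for all \(s\in I\), and it is affected by finitely many resets. Away from them, its derivative is bounded by \(\sup_mm^2/r_{m-1}^2\).
At an \(m\)-reset where \(j_m\) drops from \(l\) to \(l-1\), both one-sided limits of \(z_n\) equal
\[
\frac{1}{L^2r_{m-1}}\quad\text{ if }a_{m-1}\leq n<h_l,\qquad\qquad\frac{1}{L^2r_{m+1}}\quad\text{ if }h_l\leq n<a_{m+2},
\]
and the other coordinates are unaffected. Thus \(z_n\) is continuous on \(I\), and so it is Lipschitz with a constant independent of \(n\). The claim follows.
Therefore \(\gamma\) is an \(i\)-fragment with values in \(Z_i\), which contradicts \eqref{eq:nofrag}.
\end{proof}
\begin{remark}{\rm
Theorem \ref{thm:counter} concerns Definition \ref{def:BRM}, where the coordinates are distance functions and \(Q_{ii}\leq 1\).
We do not know whether every UIH space has a global Borel tensor satisfying \eqref{eq:Riem} in some other sequence of Lipschitz coordinates.
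\fr}\end{remark}

\end{document}
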